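\documentclass[10pt,oneside]{article}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\sG{\mathscr{G}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\Rmin{\mathcal{R}^{\min}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1}\ }
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A Short Proof of the Robust Representation\\ of Conditional Assessment Indices}
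\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bielecki, Cialenco, Drapeau and Karliczek on the robust representation of upper semicontinuous conditional assessment indices on $L^0$-modules. The minimal risk function is written down explicitly, and both the representation and its uniqueness follow from one elementary separation result. The only tools taken from the literature are essential suprema and the classical Hahn--Banach--Kantorovich theorem. The argument also shows that the uniqueness statement needs a normalization at the zero functional, and it determines all minimal risk functions of a given index.
\end{abstract}

\tableofcontents

\begin{quote}
\textit{``Can you derive the result differently? Can you see it at a glance?''}

\hfill George P\'olya, {\footnotesize How to Solve It}
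\end{quote}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This note concerns conditional assessment indices, that is, local, quasiconcave and monotone functions $\alpha$ from an $L^0$-module $\cX$ to the extended random variables. They include conditional risk measures, up to sign, and conditional acceptability indices. The main theorem of Bielecki, Cialenco, Drapeau and Karliczek \cite[Theorem 2.12]{BCDK} states that an upper semicontinuous index can be written as
\[
\alpha(X)=\essinf_{X^*\in\cK^\circ}R\big(X^*,\pair{X^*}{X}\big)
\]
for a unique minimal risk function $R$, and that every conditional risk function $R$ yields such an index.

In the static case, representations of this kind go back to Penot and Volle \cite{PV}. Their uniqueness was studied by Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio \cite{CMMM} and by Drapeau and Kupper \cite{DK}. In the conditional case, Frittelli and Maggis obtained the representation for evenly quasiconvex maps \cite{FM1}. They proved uniqueness on modules of $L^p$ type within a different class of dual functions, leaving the semicontinuous case aside \cite{FM2}. One could also try to transfer the static theorem through a Boolean valued model, as in Avil\'es and Zapata \cite{AZ}, which requires that machinery in addition to the static proof.

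The only proof of the full theorem that we know of is the one in \cite{BCDK}. It passes from indices to acceptance families, then to penalty functions, and finally to risk functions. To this end it develops conditional characteristic functions and a theory of conditional inverses, and it applies the conditional Fenchel--Moreau theorem both on $\cX$ and on its dual. We need none of these objects or results. Two observations replace them:
\begin{itemize}[itemsep=0pt]
\item[(A)] The left-continuous version of $R$ is the best assessment attainable in an open half-space. The required properties of $R$ can be read off from this formula, and nothing has to be inverted.
\item[(B)] If an inequality between random variables fails, then it fails across a rational level on some non-null event. It therefore suffices to separate a point from one level set on \emph{some} non-null event, and no maximal event has to be constructed.
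\end{itemize}

Several ingredients are borrowed. The formula in (A) is a variant of the dual function of \cite{PV,CMMM}, used conditionally in \cite{FM1,FM2}. Our separation result is a weak form of theorems of Filipovi\'c, Kupper and Vogelpoth \cite{FKV} and of Guo and his coauthors \cite{GXC,Guo}. We prove it with the auxiliary sublinear functional from the proofs of the Mazur--Orlicz theorem by Pt\'ak \cite{Ptak} and Simons \cite{Simons}. Tilting a vertical hyperplane by means of a non-vertical one is a device from the usual proof of the Fenchel--Moreau theorem. What we add is the direct route through these ingredients, and the exact form of the uniqueness statement.

Read literally, the uniqueness claim of \cite{BCDK} is false, because the axioms do not determine $R(0,s)$ for $s<0$. We prove that this is the only freedom. Uniqueness holds under the normalization $R(0,-1)=-\infty$, which the function constructed in \cite{BCDK} satisfies. All other assertions of the theorem are proved as stated there.

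Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:rep} contains the theorem and its proof. Section~\ref{sec:ex} gives two examples, which justify the normalization and our reading of local convexity but are not used in the proof. Two short auxiliary proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Fix a probability space $(\Omega,\sG,P)$, and let $\sG_+$ be the set of non-null events. We write $L^0$ and $\bar L^0$ for the random variables with values in $\bR$ and $[-\infty,\infty]$, and $L^0_+$ and $L^0_{++}$ for the non-negative and the strictly positive elements of $L^0$. Relations between random variables or events hold almost surely. We use $0\cdot(\pm\infty)=0$ and $\infty-\infty=-\infty$. For $m\in\bar L^0$ and $A\in\sG$, let $m|_A$ equal $m$ on $A$ and $-\infty$ on $A^c$.

We rely on two classical facts.
\begin{itemize}[itemsep=0pt]
\item Every family in $\bar L^0$ has an essential supremum and an essential infimum, and each is the pointwise supremum or infimum of a countable subfamily \cite[Appendix A.5]{FS}.
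\item (Hahn--Banach--Kantorovich, \cite[Theorem 1.25]{AB}.) If $E$ is a real vector space and $h:E\to L^0$ is subadditive with $h(kz)=kh(z)$ for real $k\geq0$, then there is an $\bR$-linear $f:E\to L^0$ with $f\leq h$.
\end{itemize}

In an $L^0$-module $E$, convexity, quasiconvexity and quasiconcavity refer to weights $\lambda\in L^0$ with $0\leq\lambda\leq1$, and cones are invariant under multiplication by $L^0_{++}$. A \emph{seminorm} is a subadditive map $p:E\to L^0_+$ with $p(\lambda z)=|\lambda|p(z)$ for $\lambda\in L^0$. A set $\cC\subseteq E$ is \emph{$\sigma$-stable} if, for every countable partition $(A_i)\subseteq\sG$ of $\Omega$ and all $y_i\in\cC$, some $y\in\cC$ satisfies $1_{A_i}y=1_{A_i}y_i$ for all $i$. A function $F$ with values in $\bar L^0$ is \emph{local} if
\[
F(1_Ax+1_{A^c}y)=1_AF(x)+1_{A^c}F(y),\qquad A\in\sG,
\]
or equivalently if $1_Ax=1_Ay$ implies $F(x)=F(y)$ on $A$. Hence the level sets $\{F\geq m\}$ and $\{F\leq m\}$ of a local function on a $\sigma$-stable domain are $\sigma$-stable. We call $F$ \emph{upper} (\emph{lower}) \emph{semicontinuous} if the former (latter) sets are closed for all $m\in\bar L^0$.

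The space $L^0$ carries the topology given by the balls $\{m:|m|\leq\varepsilon\}$, $\varepsilon\in L^0_{++}$. Throughout, $\cX$ is a topological $L^0$-module with the following properties.
\begin{enumerate}[label=(H\arabic*),itemsep=0pt]
\item The sets $\{p\leq\varepsilon\}$, with $\varepsilon\in L^0_{++}$ and $p$ in some family of seminorms, form a base of neighborhoods of zero.
\item $\cX$ is $\sigma$-stable. For every countable partition $(A_i)$ and all neighborhoods $U_i$ of zero, the set $\sum1_{A_i}U_i:=\{X:1_{A_i}X\in1_{A_i}U_i\text{ for all }i\}$ is a neighborhood of zero.
\end{enumerate}
This is the setting of \cite[Appendix A.1]{BCDK}.\footnote{There, local $L^0$-convexity is identified with (H1) through \cite[Theorem 2.4]{FKV}. Wu and Guo \cite{WG} and Zapata \cite{Zapata} later showed that this identification requires a base of convex neighborhoods that are themselves stable under concatenation. Without (H1) the representation theorem fails; see Example~\ref{ex:H1}.}

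Let $\cX^*$ be the module of continuous $L^0$-linear maps $\cX\to L^0$. It is $\sigma$-stable, since $X^*=\sum1_{A_i}X_i^*$ satisfies $|X^*|\leq\varepsilon$ on the neighborhood $\sum1_{A_i}\{|X_i^*|\leq\varepsilon\}$. We give $\cX^*$ the weak$^*$ topology, so that the topology of $\cX^*\times L^0$ is induced by the seminorms
\begin{equation}\label{eq:weak}
(X^*,t)\mapsto|\pair{X^*}{X_1}|\vee\dots\vee|\pair{X^*}{X_n}|\vee|t|,\qquad X_1,\dots,X_n\in\cX.
\end{equation}
Finally, $\cK\subseteq\cX$ is a convex cone containing $0$, and
\[
\cK^\circ:=\{X^*\in\cX^*:\pair{X^*}{Z}\geq0\text{ for all }Z\in\cK\}.
\]
This is a closed, convex and $\sigma$-stable cone.

\section{Robust Representation of Conditional Assessment Indices}\label{sec:rep}

\subsection{Conditional Assessment Indices and Conditional Risk Functions}

The definitions in this subsection are those of \cite{BCDK}.

\begin{definition}
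A function $\alpha:\cX\to\bar L^0$ is a \emph{conditional assessment index} if it is local, quasiconcave, and monotone in the sense that $\alpha(X+Z)\geq\alpha(X)$ for $X\in\cX$ and $Z\in\cK$.
\end{definition}

The right- and left-continuous versions of a local increasing function $F:\bar L^0\to\bar L^0$ are
\begin{equation}\label{eq:versions}
\begin{aligned}
F^+(s)&:=\essinf\{F(t):t>s\text{ on }\{s<\infty\}\}&&\text{on }\{s<\infty\},\\
F^-(s)&:=\esssup\{F(t):t<s\text{ on }\{s>-\infty\}\}&&\text{on }\{s>-\infty\},
\end{aligned}
\end{equation}
with $F^+(s):=\infty$ on $\{s=\infty\}$ and $F^-(s):=-\infty$ on $\{s=-\infty\}$. The function $F$ is \emph{right-continuous} if $F=F^+$. For functions of two variables, the versions are taken in the second one.

\begin{definition}\label{def:risk}
A function $R:\cK^\circ\times\bar L^0\to\bar L^0$ is a \emph{conditional risk function} if
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
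\item $R$ is local as a function of the pair $(X^*,s)$;
\item $R(X^*,\cdot)$ is increasing and right-continuous for each $X^*$.
\end{enumerate}
It is \emph{minimal}, written $R\in\Rmin$, if in addition
\begin{enumerate}[label=(R\arabic*),itemsep=0pt,start=3]
\item $R$ is jointly quasiconvex, and $R(\lambda X^*,s)=R(X^*,s/\lambda)$ for $\lambda\in L^0_{++}$;
\item $\esssup_{s\in L^0}R(X^*,s)$ does not depend on $X^*$;
\item $R^-$ is lower semicontinuous on $\cK^\circ\times L^0$.
\end{enumerate}
\end{definition}

\subsection{Robust Representation}

We use two auxiliary results, proved in Appendices~\ref{app:versions} and~\ref{app:sep}. The first says that $F^+$ and $F^-$ are ordinary one-sided limits, taken $\omega$ by $\omega$.

\begin{proposition}\label{prop:versions}
Let $F:\bar L^0\to\bar L^0$ be local and increasing. With $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$, we have for almost every $\omega$
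\begin{equation}\label{eq:path}
F^+(s)(\omega)=\inf_{q\in\bQ,\ q>s(\omega)}F(q)(\omega),\qquad
F^-(s)(\omega)=\sup_{q\in\bQ,\ q<s(\omega)}F(q)(\omega).
\end{equation}
The functions $F^\pm$ are local and increasing, and
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item $F^-\leq F\leq F^+$, and $F^+(s)\leq F^-(t)$ on $\{s<t\}$;
\item $(F^+)^+=(F^-)^+=F^+$ and $(F^+)^-=F^-$;
\item $F^\pm(s)=\lim_nF(s\pm1/n)$ for $s\in L^0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:sep}
Let $E$ be $\cX$ or $\cX^*\times L^0$. Let $\cC\subseteq E$ be non-empty, closed, convex and $\sigma$-stable, and let $x\in E\setminus\cC$. Then there are $\delta\in L^0_+\setminus\{0\}$ and $f:E\to L^0$ with
\begin{equation}\label{eq:sep}
f(y)\geq f(x)+\delta,\qquad y\in\cC.
\end{equation}
In the first case $f\in\cX^*$. In the second case $f(X^*,t)=\pair{X^*}{X}-at$ for some $(X,a)\in\cX\times L^0$.
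\end{proposition}

Given a conditional assessment index $\alpha$, define on $\cK^\circ\times\bar L^0$
\begin{equation}\label{eq:G}
G(X^*,t):=\esssup_{X\in\cX}\ \alpha(X)\big|_{\{\pair{X^*}{X}<t\}},\qquad R_\alpha:=G^+.
\end{equation}
The function $G$ is jointly local and increasing in $t$, so $R_\alpha$ is well defined. For $m\in\bar L^0$, the definition of $G$ means that
\begin{equation}\label{eq:level}
G(X^*,t)\leq m\quad\Longleftrightarrow\quad\pair{X^*}{X}\geq t\ \text{ on }\{\alpha(X)>m\},\ \text{ for all }X\in\cX.
\end{equation}
We write $\{X^*\neq0\}$ for the essential union of the events $\{\pair{X^*}{X}\neq0\}$, $X\in\cX$.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[label=\textnormal{\textbf{(\roman*)}}]
\item Let $\alpha$ be an upper semicontinuous conditional assessment index. There is exactly one $R\in\Rmin$ with $R(0,-1)=-\infty$ such that
\begin{equation}\label{eq:rep}
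\alpha(X)=\essinf_{X^*\in\cK^\circ}R\big(X^*,\pair{X^*}{X}\big),\qquad X\in\cX,
\end{equation}
namely $R=R_\alpha$. Without the normalization, the solutions $R\in\Rmin$ of \eqref{eq:rep} are exactly the functions $R_\alpha\vee c$ with $c\in\bar L^0$ and $c\leq\essinf_X\alpha(X)$. All of them equal $R_\alpha(X^*,s)$ on $\{X^*\neq0\}\cup\{s\geq0\}$.
\item If $R$ is any conditional risk function, then \eqref{eq:rep} defines an upper semicontinuous conditional assessment index.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i)} Steps 1 and 2 prove existence, and Steps 3 to 5 prove uniqueness.

\step{1: $R_\alpha$ is a minimal risk function.}
The event $\{\pair{X^*}{X}<t\}$ is the union of the events $\{\pair{X^*}{X}<q<t\}$, $q\in\bQ$, so $G^-=G$. By Proposition~\ref{prop:versions}, $R_\alpha$ satisfies (R1) and (R2), and $R_\alpha^-=G$. In particular
\[
\esssup_{s\in L^0}R_\alpha(X^*,s)=G(X^*,\infty)=\esssup_{X}\alpha(X),
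\]
which is (R4). Also $R_\alpha(0,-1)\leq G(0,0)=-\infty$. The identity $G(\lambda X^*,t)=G(X^*,t/\lambda)$ is clear, and it passes to $R_\alpha$ by \eqref{eq:versions}.

By \eqref{eq:level}, the lower level sets of $G$ in $\cK^\circ\times L^0$ are intersections of closed convex sets. This gives (R5), and shows that $G$ is quasiconvex on $\cK^\circ\times L^0$. Now let $Z^*=\lambda X^*+(1-\lambda)Y^*$ with $0\leq\lambda\leq1$, let $s,t\in\bar L^0$, and let $q,q'\in\bQ$. On $\{s<q,\ t<q'\}$ we have
\[
R_\alpha\big(Z^*,\lambda s+(1-\lambda)t\big)\leq G\big(Z^*,\lambda q+(1-\lambda)q'\big)\leq G(X^*,q)\vee G(Y^*,q').
\]
By \eqref{eq:path}, the infimum of the right side over $q>s$ and $q'>t$ is $R_\alpha(X^*,s)\vee R_\alpha(Y^*,t)$. Thus (R3) holds.

\step{2: $R_\alpha$ represents $\alpha$.}
Let $\beta(X)$ be the right side of \eqref{eq:rep} for $R=R_\alpha$. Since $G(X^*,q)\geq\alpha(X)$ on $\{\pair{X^*}{X}<q\}$, formula \eqref{eq:path} gives $\beta(X)\geq\alpha(X)$.

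Suppose that $\alpha(X)<r<\beta(X)$ on $A$, for some $r\in\bQ$ and $A\in\sG_+$. We have $\beta(X)\leq R_\alpha(0,0)\leq\esssup_Y\alpha(Y)$. After shrinking $A$, there is therefore a $Y_0$ with $\alpha(Y_0)>r$ on $A$. The set $\cC:=\{Y:\alpha(Y)\geq r|_A\}$ is closed, convex and $\sigma$-stable, and it contains $Y_0$ but not $X$. Proposition~\ref{prop:sep} gives $X^*\in\cX^*$ and $\delta\in L^0_+\setminus\{0\}$ with
\[
\pair{X^*}{Y}\geq t:=\pair{X^*}{X}+\delta,\qquad Y\in\cC.
\]
Since $Y_0+nZ\in\cC$ for all $Z\in\cK$ and $n\geq1$, we have $X^*\in\cK^\circ$.

For any $Y\in\cX$, put $D:=A^c\cup\{\alpha(Y)\geq r\}$. Then $1_DY+1_{D^c}Y_0\in\cC$, so $\pair{X^*}{Y}\geq t$ on $D$. By \eqref{eq:level} this implies $G(X^*,t)\leq r$, and the choice $Y=X$ shows that $\{\delta>0\}\subseteq A$. On the non-null event $\{\delta>0\}$ we obtain the contradiction
\[
r<\beta(X)\leq R_\alpha\big(X^*,\pair{X^*}{X}\big)\leq G(X^*,t)\leq r.
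\]

\step{3: A lower bound for any other solution.}
Let $R\in\Rmin$ satisfy \eqref{eq:rep}. Put $c:=R(0,-1)$, and let $S$ be the restriction of $R^-$ to $\cK^\circ\times L^0$. Then $S$ is local and lower semicontinuous, and $S(\lambda X^*,\lambda t)=S(X^*,t)$ for $\lambda\in L^0_{++}$. It is quasiconvex because $S(X^*,t)=\sup_nR(X^*,t-1/n)$. So its lower level sets are closed, convex and $\sigma$-stable cones.

By (R3), $R(0,\cdot)$ is constant on $-L^0_{++}$ and on $L^0_{++}$. Hence $S(0,-1)=S(0,0)=c$ and $S(0,1)=\esssup_{s\in L^0}R(0,s)$. It follows that
\begin{equation}\label{eq:bounds}
c\leq S(X^*,t)\leq S(0,1),\qquad(X^*,t)\in\cK^\circ\times L^0.
\end{equation}
Indeed, the second inequality follows from (R4). The first holds because the non-empty closed cone $\{S\leq S(X^*,t)\}$ contains $(0,0)$.

On $\{\pair{X^*}{X}<t\}$ we have $\alpha(X)\leq R(X^*,\pair{X^*}{X})\leq S(X^*,t)$. Therefore $S\geq G\vee c$.

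\step{4: The matching upper bound.}
We start with a consequence of Proposition~\ref{prop:sep}.

\smallskip\noindent\emph{Claim.} Let $r\in\bQ$ and $A\in\sG_+$, and assume $c<r<S(X_0^*,t_0)$ on $A$. Then there is $(X,a)\in\cX\times L^0_+$ such that $\{\pair{X_0^*}{X}<at_0\}$ is a non-null subset of $A$ and
\begin{equation}\label{eq:star}
\pair{X^*}{X}\geq at\ \text{ on }\{S(X^*,t)\leq r\},\qquad\text{for all }(X^*,t)\in\cK^\circ\times L^0.
\end{equation}

To prove it, let $\cC:=\{(X^*,t):S(X^*,t)\leq r\text{ on }A\}$. This is a lower level set of $S$, which contains $(0,0)$ and $(0,-1)$ but not $(X_0^*,t_0)$. Take $f(X^*,t)=\pair{X^*}{X}-at$ and $\delta$ as in \eqref{eq:sep}. Since $f$ is bounded below on the cone $\cC$, it is non-negative there. In particular $a=f(0,-1)\geq0$. Since $(0,0)\in\cC$, we have $f(X_0^*,t_0)\leq-\delta$. For any $(X^*,t)$ and $D:=A^c\cup\{S(X^*,t)\leq r\}$, the pair $1_D(X^*,t)$ lies in $\cC$, so $f(X^*,t)\geq0$ on $D$. This gives \eqref{eq:star} and $\{f(X_0^*,t_0)<0\}\subseteq A$, which proves the claim.

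\smallskip
Suppose now that $G(X_0^*,t_0)\vee c<r<S(X_0^*,t_0)$ on $A$, for some $r\in\bQ$ and $A\in\sG_+$. Take $(X,a)$ from the claim, and put $B:=\{\pair{X_0^*}{X}<at_0\}$. By \eqref{eq:bounds}, the claim also applies to the point $(0,1)$ and the event $B$. It yields $(X',a')$ satisfying \eqref{eq:star} such that $\{a'>0\}$ is a non-null subset of $B$. For a sufficiently large integer $n$, the event
\[
D:=\{a'>0\}\cap\{\pair{X_0^*}{nX+X'}<(na+a')t_0\}\subseteq A
\]
is then non-null. Let $Y:=1_D(na+a')^{-1}(nX+X')$, so that $\pair{X_0^*}{Y}<t_0$ on $D$.

The pair $(nX+X',na+a')$ also satisfies \eqref{eq:star}. Hence $S(X^*,q)>r$ on $D\cap\{\pair{X^*}{Y}<q\}$, for all $X^*\in\cK^\circ$ and $q\in\bQ$. Since $R=(R^-)^+$, formula \eqref{eq:path} gives $R(X^*,\pair{X^*}{Y})\geq r$ on $D$ for all $X^*$. By \eqref{eq:rep} and \eqref{eq:G},
\[
G(X_0^*,t_0)\geq\alpha(Y)\geq r\quad\text{on }D,
\]
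a contradiction. Thus $S=G\vee c$.

\step{5: Conclusion.}
By \eqref{eq:path}, $R=(R^-)^+=(G\vee c)^+=R_\alpha\vee c$. If $c=-\infty$, this is the asserted uniqueness. In general $R\geq c$, so $c\leq\essinf_X\alpha(X)$ by \eqref{eq:rep}. Conversely, taking the maximum with such a $c$ preserves (R1)--(R5) and \eqref{eq:rep}.

For the last assertion, let $q\in\bQ$. If $q>0$, then $G(X^*,q)\geq\alpha(0)\geq c$. On $\{\pair{X^*}{X}\neq0\}$, a suitable $L^0$-multiple $Y$ of $X$ satisfies $\pair{X^*}{Y}<q$, so $G(X^*,q)\geq\alpha(Y)\geq c$ there. By \eqref{eq:path}, $R_\alpha(X^*,s)\geq c$ on $\{X^*\neq0\}\cup\{s\geq0\}$.

\medskip\noindent\textbf{(ii)} Locality, monotonicity, quasiconcavity and upper semicontinuity are preserved by essential infima. It therefore suffices to consider $X\mapsto F(\pair{X^*}{X})$, where $X^*\in\cK^\circ$ and $F=R(X^*,\cdot)$. This map is local and monotone. It is quasiconcave because $F(\lambda s+(1-\lambda)t)\geq F(s\wedge t)=F(s)\wedge F(t)$. Finally, let $s$ be in the closure of $\{t\in L^0:F(t)\geq m\}$. For each $n$, this set contains some $t\leq s+1/n$, so $F(s)=\lim_nF(s+1/n)\geq m$. The set is thus closed, and so is its preimage under $X^*$.
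\end{proof}

\begin{remark}
The proof does not use that $\cK$ is closed, which is assumed in \cite{BCDK}. Nothing changes either if the weak$^*$ topology is refined by allowing concatenations $\sum1_{A_i}p_i$ of the seminorms \eqref{eq:weak}. Indeed, a $\sigma$-stable set that meets every ball $\{p_i(\cdot-x)\leq\varepsilon\}$ also meets the concatenated ball, so the two topologies have the same closed $\sigma$-stable sets.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[The normalization is needed]
Let $\sG$ be trivial, $\cX=\bR$, $\cK=\cK^\circ=[0,\infty)$ and $\alpha\equiv0$. Put $R(X^*,s)=0$ for $s<\infty$ and $R(X^*,\infty)=\infty$. This function clearly satisfies (R1)--(R5) and \eqref{eq:rep}. So does $R_\alpha$, but $R_\alpha(0,-1)=-\infty\neq R(0,-1)$. By Theorem~\ref{thm:main}, uniqueness in the whole of $\Rmin$ holds if and only if $\essinf_X\alpha(X)=-\infty$. The case is missed in \cite[Appendix A.4, Step 2]{BCDK}, where $X_0$ is chosen with $\pair{X_0^*}{X_0}<0$ although $X_0^*$ may be zero.
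\end{example}

\begin{example}[Assumption (H1) is needed]\label{ex:H1}
This is a variant of the examples in \cite{WG,Zapata}. Let $P$ be atomless, $\cX=L^0$ and $\cK=L^0_+$. Call an ideal $\cI$ of events \emph{dense} if every non-null event has a non-null subevent in $\cI$. The sets
\[
U_{\varepsilon,\cI}:=\{X:\{|X|>\varepsilon\}\in\cI\},\qquad\varepsilon\in L^0_{++},\ \cI\text{ dense},
\]
are $L^0$-convex, balanced and absorbent, and they form a base at zero of a module topology. Assumption (H2) holds, since $\sum1_{A_i}U_{\varepsilon_i,\cI_i}$ contains $U_{\varepsilon,\cI}$ for $\varepsilon=\sum1_{A_i}\varepsilon_i$ and $\cI=\{A:A\cap A_i\in\cI_i\text{ for all }i\}$. As $U_{\varepsilon,\cI}\supseteq1_AL^0$ for all $A\in\cI$, we have $\cX^*=\{0\}$. So \eqref{eq:rep} can only represent constants.

The index $\alpha(X)=X$ is nevertheless upper semicontinuous. If $X_0\geq m$ fails, choose $\varepsilon$ such that $A:=\{X_0+\varepsilon<m\}$ is non-null, and split $A$ into infinitely many non-null pieces. The events that meet only finitely many pieces form a dense ideal $\cI$, and $X_0+U_{\varepsilon,\cI}$ is disjoint from $\{\alpha\geq m\}$.
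\end{example}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:versions}}\label{app:versions}

\begin{proof}
On $\{s\leq t\}$ we have $F(s)=F(s\wedge t)\leq F(t)$, by locality and monotonicity.

Let $t>s$ on $\{s<\infty\}$. The events $\{s<q<t\}$, $q\in\bQ$, cover $\{s<\infty\}$, and $F(q)\leq F(t)$ on each of them. So the infimum in \eqref{eq:path} is at most $F^+(s)$. Conversely, given $q$, let $t$ equal $q$ on $\{s<q\}$ and $\infty$ elsewhere. Then $F^+(s)\leq F(t)=F(q)$ on $\{s<q\}$. This proves the formula for $F^+$, and the one for $F^-$ is symmetric.

The first line of the proof and \eqref{eq:path} give $F^-\leq F\leq F^+$. Choose versions of the $F(q)$ such that $q\mapsto F(q)(\omega)$ is increasing on $\bQ$ for every $\omega$. By \eqref{eq:path}, $F^\pm(s)(\omega)$ are the one-sided limits of this function at $s(\omega)$. The remaining assertions are the usual properties of such limits, where for (c) one uses $F^-\leq F\leq F^+$.
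\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}\label{app:sep}

\begin{proof}\mbox{}

\step{1: Separation from a ball.}
Let $p$ be a seminorm on an arbitrary $L^0$-module $E$, and let $\varepsilon\in L^0_{++}$. Let $\cC\subseteq E$ be non-empty, convex and $\sigma$-stable, and assume that no $y\in\cC$ satisfies $p(y-x)\leq\varepsilon$. We show that \eqref{eq:sep} holds for an $L^0$-linear $f$ with $|f|\leq p$, and for
\[
\delta:=\essinf_{y\in\cC}p(y-x).
\]
Write $\delta=\inf_np(y_n-x)$ with $y_n\in\cC$. If $\delta=0$, the events $\{p(y_n-x)\leq\varepsilon\}$ cover $\Omega$, and concatenating the $y_n$ gives $y\in\cC$ with $p(y-x)\leq\varepsilon$. Hence $\delta\neq0$.

For $z\in E$, put
\[
h(z):=\essinf\big\{p(z+k(y-x))-k\delta:\ y\in\cC,\ k\in(0,\infty)\big\}.
\]
The triangle inequality gives $h\geq-p$, and letting $k\downarrow0$ gives $h\leq p$. Rescaling $k$ shows that $h$ is positively homogeneous over $\bR$. It is subadditive because, by convexity, $k_1(y_1-x)+k_2(y_2-x)=(k_1+k_2)(y-x)$ for some $y\in\cC$. The Hahn--Banach--Kantorovich theorem provides an $\bR$-linear $f\leq h$. Then $|f|\leq p$, and $f(x-y)\leq h(x-y)\leq-\delta$ for $y\in\cC$, which is \eqref{eq:sep}.

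The bound $|f|\leq p$ forces $L^0$-linearity by a standard argument (cf.\ \cite{Guo}). It shows that $f(1_Az)$ vanishes on $A^c$ and $f(1_{A^c}z)$ vanishes on $A$, so $f(1_Az)=1_Af(z)$. If simple random variables $\lambda_n$ converge almost surely to $\lambda\in L^0$, then
\[
|f(\lambda z)-\lambda_nf(z)|=|f((\lambda-\lambda_n)z)|\leq|\lambda-\lambda_n|\,p(z)\to0.
\]

\step{2: The two cases.}
As $\cC$ is closed, some ball $\{p(\cdot-x)\leq\varepsilon\}$ is disjoint from it. If $E=\cX$, then $p$ is continuous and Step 1 gives $f\in\cX^*$.

If $E=\cX^*\times L^0$, then $p$ has the form \eqref{eq:weak}. Define
\[
T(X^*,t):=\big(\pair{X^*}{X_1},\dots,\pair{X^*}{X_n},t\big)\in(L^0)^{n+1},
\]
and apply Step 1 to $T\cC$ and $Tx$ with the seminorm $\max_i|u_i|$. An $L^0$-linear functional on $(L^0)^{n+1}$ has the form $u\mapsto\sum_{i\leq n}\lambda_iu_i-au_{n+1}$. Its composition with $T$ is the required $f$, with $X=\sum_i\lambda_iX_i$.
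\end{proof}

\end{document}
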